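\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Occ}{\mathcal{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\overline X}
\newcommand{\hb}{\widehat b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform homogenization of degenerate periodic semilinear\\ elliptic PDEs, with a sharp error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
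\maketitle

\begin{abstract}
We homogenize a semilinear Dirichlet problem with periodic coefficients, a large drift, and a diffusion matrix that may vanish on an open set. The diffusion on the torus satisfies Doeblin's condition, no derivative of the corrector is used, and the nonlinearity may be quadratic in the gradient. When the effective diffusion matrix is nondegenerate, homogenization takes place if and only if the mean velocities of the diffusions converge. The convergence is then uniform, and we estimate the error. For regular data it has the optimal order $\eps$ when the bounded part of the drift acts through the noise. Two examples show that, for other drifts, the error may exceed any prescribed power of $\eps$, or homogenization may fail.
\end{abstract}

\section{Introduction}

When the coefficients of an elliptic equation oscillate with a small period $\eps$, one expects its solution to be close to that of an averaged equation, and one would like to know how close. Since Freidlin \cite{Fr}, convergence has often been derived from a central limit theorem for the underlying diffusion. Backward stochastic differential equations (BSDEs) extend this method to semilinear equations: see Briand and Hu \cite{BH}, Pardoux \cite{Pa} and, for quadratic growth in the gradient, Gaudron and Pardoux \cite{GP} and Delarue \cite{De}. For linear uniformly elliptic equations with a large drift the error is $O(\eps)$ in the uniform norm, see Bensoussan, Lions and Papanicolaou \cite{BLP} and Jing and Zhang \cite{JZ}. This order is generically attained even without drift \cite{GTY}. Chen and Wu \cite{CW} obtain rates by BSDE methods for semilinear Neumann problems attached to slow--fast systems with a nondegenerate fast component.

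Diffusion matrices vanishing on an open set were first treated by Hairer and Pardoux \cite{HP}, for linear equations. The semilinear parabolic case is due to Sow, Rhodes and Pardoux \cite{SRP}, and the semilinear elliptic case to Pardoux and Sow \cite{PS}. These three papers impose a condition on the Jacobian of the stochastic flow, which makes the corrector $C^1$. Sandri\'c and Valenti\'c \cite{SV} dispense with it for linear equations when the drift $c$ below vanishes, and keep it otherwise. The convergence results in these four papers are qualitative.

We return to the problem of \cite{PS}. In a bounded domain $G\subset\R^d$ it reads
\begin{equation}\label{pde}
\left\{\begin{aligned}
L_\eps u^\eps(x)+f\Big(\frac x\eps,x,u^\eps(x),\nabla u^\eps(x)\,\sigma\Big(\frac x\eps\Big)\Big)&=0,&&x\in G,\\
u^\eps(x)&=g(x),&&x\in\partial G,
\end{aligned}\right.
\end{equation}
where $b,c,\sigma$ are periodic and
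\[
L_\eps=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}\Big(\frac x\eps\Big)\partial^2_{x_ix_j}
+\sum_i\Big[\frac1\eps b_i\Big(\frac x\eps\Big)+c_i\Big(\frac x\eps\Big)\Big]\partial_{x_i}.
\]
The main theorem of \cite{PS} states that $u^\eps$ converges pointwise. We improve it in three respects.
\begin{itemize}
\item \emph{The conclusion.} The convergence is uniform on $\overline G$, with a corrector result for the gradient and an error estimate. For regular data the error is $O(\eps)$ if $c=\sigma\vartheta$ with $\vartheta$ bounded, which is optimal. It is $O(\eps^\alpha)$ for some $\alpha>0$ for all the operators of \cite{PS}, and no single $\alpha$ works for all of them.
\item \emph{The operator.} Smoothness and H\"ormander's condition are replaced by Lipschitz continuity and Doeblin's condition. The Jacobian and centering conditions are replaced by one condition which is necessary and sufficient. A counterexample shows that the Jacobian condition cannot simply be deleted.
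\item \emph{The nonlinearity.} It may be quadratic in the gradient and need not be strictly monotone. The hypotheses of \cite{PS} on exponential moments of exit times and on regular boundary points are dropped.
\end{itemize}
As in \cite{PS}, $u^\eps$ is defined by a BSDE and the effective diffusion matrix is assumed nondegenerate.

Section 2 sets out the assumptions on the diffusion and constructs the effective coefficients. The main theorem is stated and proved in section 3, where we also discuss its sharpness. The technical propositions used there are proved in section 4.

\section{Periodic diffusions under Doeblin's condition}

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)_{t\ge0}$. The functions $b,c:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are $\Z^d$-periodic, and periodic functions are identified with functions on $\T^d=\R^d/\Z^d$. Gradients are row vectors, $M:M'=\operatorname{tr}(M^*M')$ and $|M|^2=M:M$. The letter $K$ denotes constants which may change from line to line, but depend neither on $\eps$ nor on the starting point.

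For $\eps>0$, let $X=X^{\eps,x}$ solve
\[
X_t=x+\int_0^t(\eps^{-1}b+c)(\bX_s)\,ds+\int_0^t\sigma(\bX_s)\,dB_s,\qquad \bX=X/\eps .
\]
For $\eps\ge0$, let $\tX=\tX^{\eps,\xi}$ solve
\begin{equation}\label{micro}
\tX_t=\xi+\int_0^t(b+\eps c)(\tX_s)\,ds+\int_0^t\sigma(\tX_s)\,dB_s ,
\end{equation}
and let $P^\eps_t$ be its transition semigroup on $\T^d$. The pair $(\bX_{\eps^2t},\eps^{-1}B_{\eps^2t})_{t\geq 0}$ has the law of $(\tX^{\eps,x/\eps},B)$.

\subsection{Assumptions and first consequences}

\noindent{\bf (A1)} $b$, $c$ and $\sigma$ are Lipschitz continuous.

\smallskip
\noindent{\bf (A2)} There are $\eps_0,t_*,\beta_0>0$ and probability measures $\nu_\eps$ such that $P^\eps_{t_*}(\xi,\cdot)\ge\beta_0\nu_\eps$ for all $\xi\in\T^d$ and $0\le\eps\le\eps_0$.

\smallskip
By Doeblin's theorem, $P^\eps$ has a unique invariant probability $\mu_\eps$, and there is $\rho>0$ such that for bounded Borel $h$
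\begin{equation}\label{gap}
\|P^\eps_th-\mu_\eps(h)\|_\infty\le Ke^{-\rho t}\|h\|_\infty,\qquad 0\le\eps\le\eps_0 .
\end{equation}
By (A1), $(\eps,\xi)\mapsto\tX^{\eps,\xi}$ is continuous into $L^2(\Omega;C([0,t]))$. So $P^\eps_th(\xi)$ is continuous in $(\eps,\xi)$ when $h$ is continuous, and by \eqref{gap} the map $\eps\mapsto\mu_\eps$ is weakly continuous. We write $P_t=P^0_t$ and $\mu=\mu_0$. The long-time mean velocity of $X^{\eps,x}$ is
\[
C_\eps=\eps^{-1}\mu_\eps(b+\eps c),\qquad\eps>0 .
\]

\noindent{\bf (A3)} $C_\eps$ has a limit $C=C_0\in\R^d$ as $\eps\to0$.

\smallskip
This implies $\mu(b)=0$. For comparison, here are the hypotheses of \cite{PS} on the diffusion.
\begin{itemize}
\item[(H1.1)] $b,c,\sigma$ are $C^\infty$.
\item[(H1.2)] The columns of $\sigma$ and their iterated Lie brackets span $\R^d$ on a nonempty connected open set $U\subset\T^d$. There is $t_0$ such that, for all small $\eps\ge0$, the control system attached to \eqref{micro} by the support theorem can be steered from any point into $U$ at time $t_0$.
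\item[(H1.3)] $\inf_{t>0}\sup_\xi\E(|J_t^\xi|;\tau_V^\xi\ge t)<1$. Here $J^\xi$ is the Jacobian of the flow $\tX^{0,\xi}$, and $\tau_V^\xi$ is its hitting time of the set $V$ where the parabolic H\"ormander condition holds.
\item[(H1.4)] $\mu(b)=0$.
\item[(H1.5)] The effective diffusion matrix is positive definite.
\end{itemize}
Conditions (H1.1) and (H1.2) imply (A1) and (A2), see \cite[Lemma 2.2]{HP}. If (H1.3) also holds, then by \cite[Lemma 2.6]{HP} there is $\rho'>0$ such that
\begin{equation}\label{C1gap}
\|P_th-\mu(h)\|_{C^1}\le Ke^{-\rho't}\|h\|_{C^1},\qquad h\in C^1(\T^d).
\end{equation}
We do not assume (H1.1)--(H1.5) unless we say so.

\subsection{The Poisson equation}

Assume (A1) and (A2). We use the corrector of the perturbed process,
\[
\hb_\eps=\int_0^\infty\big[P^\eps_t(b+\eps c)-\mu_\eps(b+\eps c)\big]dt,\qquad \hb=\hb_0 .
\]
By \eqref{gap} it is bounded and continuous on $[0,\eps_0]\times\T^d$. The next lemma supplies a substitute for $(I+\nabla\hb)\sigma$. Representations of this kind are classical \cite{CJPS}, and a related one is used in \cite{SV}.

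\begin{lemma}\label{rep}
For $0\le\eps\le\eps_0$ there is a Borel function $\Lambda_\eps:\T^d\to\R^{d\times d}$ such that, for every starting point $\xi$,
\begin{equation}\label{mart}
\tX_t+\hb_\eps(\tX_t)=\xi+\hb_\eps(\xi)+t\,\mu_\eps(b+\eps c)+\int_0^t\Lambda_\eps(\tX_s)\,dB_s .
\end{equation}
The map $(\eps,\xi)\mapsto\Lambda_\eps(\tX^{\eps,\xi}_\cdot)$ is continuous into $L^2(\Omega\times[0,1])$, and $W_\eps=1+|\Lambda_\eps|^2$ satisfies
\begin{equation}\label{W}
\E\Big(\int_0^1W_\eps(\tX_s)\,ds\Big)^2\le K,\qquad\mu_\eps(W_\eps)\le K .
\end{equation}
\end{lemma}

\begin{proof}
Let $M^\xi_t=\tX_t+\hb_\eps(\tX_t)-\xi-\hb_\eps(\xi)-t\mu_\eps(b+\eps c)$. This continuous additive functional has mean zero for every $\xi$, by the definition of $\hb_\eps$. Hence it is a square integrable martingale, and $M^\xi=\int H^\xi dB$ for some progressive $H^\xi$. The functions $\Lambda^n(\xi)=n\E[M^\xi_{1/n}B^*_{1/n}]$ are continuous and periodic, and the Markov property gives
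\[
\Lambda^n(\tX_s)=\E\Big[n\int_s^{s+1/n}H^\xi_r\,dr\,\Big|\,\F_s\Big].
\]
For almost every $s$, the averages on the right converge a.s.\ to $H^\xi_s$. By the Hardy--Littlewood maximal inequality they are, for almost every $s$, dominated by a square integrable variable. Thus $\Lambda^n(\tX_s)\to H^\xi_s$ for almost all $(\omega,s)$. Put $\Lambda_\eps=\lim\Lambda^n$ where the limit exists, and $\Lambda_\eps=0$ elsewhere. This gives \eqref{mart}.

The variable $M^\xi_1$ is bounded in $L^4$ and continuous in $L^2$ as a function of $(\eps,\xi)$. The other claims follow from It\^o's isometry, the Burkholder--Davis--Gundy inequality and the invariance of $\mu_\eps$.
\end{proof}

The identity \eqref{mart} determines $\Lambda_\eps$ up to a $\mu_\eps$-null set. We set
\[
A_\eps=\mu_\eps(\Lambda_\eps\Lambda_\eps^*),\qquad A=A_0,\qquad\Lambda=\Lambda_0 .
\]

\begin{corollary}\label{cont}
Let $\Phi(\xi,M,a)$ be continuous on $\T^d\times\R^{d\times d}\times\R^n$, with at most quadratic growth in $M$, locally uniformly in $a$. Then $\int\Phi(\xi,\Lambda_\eps(\xi),a)\mu_\eps(d\xi)$ is continuous in $(\eps,a)$. In particular $A_\eps\to A$.
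\end{corollary}

\begin{proof}
This quantity is the $\mu_\eps$-average of $\xi\mapsto\E\int_0^1\Phi(\tX_s,\Lambda_\eps(\tX_s),a)ds$. The latter is continuous in $(\eps,\xi,a)$, by Lemma \ref{rep} and Vitali's theorem.
\end{proof}

We also need to solve the Poisson equation, in discrete time, for unbounded data. If $h$ is Borel and $|h|\le mW_\eps$, then $H(\xi)=\E\int_0^1h(\tX_s)ds-\mu_\eps(h)$ is centered for $\mu_\eps$ and bounded by $Km$. So $\chi_h=\sum_{n\ge0}P^\eps_nH$ is linear in $h$ and satisfies
\begin{equation}\label{poisson}
\|\chi_h\|_\infty\le Km,\qquad
\E\Big[\int_0^1h(\tX_s)\,ds-\mu_\eps(h)+\chi_h(\tX_1)-\chi_h(\xi)\Big]=0 .
\end{equation}

Our last assumption on the diffusion is the counterpart of (H1.5).

\smallskip
\noindent{\bf (A4)} $A$ is positive definite.

\smallskip
From now on $\eps\le\min(\eps_0,1)$ is small enough that $A_\eps\ge A/2$. Rescaling \eqref{mart} gives
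\begin{equation}\label{hatX}
\hX_t:=X_t+\eps\hb_\eps(\bX_t)=\hX_0+C_\eps t+\int_0^t\Lambda_\eps(\bX_s)\,dB_s .
\end{equation}
For $x\in\overline G$, let $\tau=\tau^\eps_x=\inf\{t\ge0:X_t\notin\overline G\}$. We write $t_j=j\eps^2$.

\begin{lemma}\label{exit}
Under (A1), (A2) and (A4), for all $x\in\overline G$,
\[
\E\int_0^\tau W_\eps(\bX_s)\,ds\le K,\qquad |C_\eps|\,\E\tau\le K .
\]
\end{lemma}

\begin{proof}
Let $T=\tau\wedge t$. On $[0,T]$ we have $|\hX-\hX_0|\le D$, with $D$ independent of $\eps,x,t$. Taking expectations in \eqref{hatX} gives $|C_\eps|\E T\le D$. It\^o's formula for $|\hX-\hX_0|^2$ then gives
\[
\E\int_0^T|\Lambda_\eps(\bX_s)|^2ds\le D^2+2D|C_\eps|\E T\le3D^2 .
\]
By \eqref{poisson} with $h=|\Lambda_\eps|^2$, the sequence $\eps^2\chi_h(\bX_{t_j})+\int_0^{t_j}(h(\bX_s)-\operatorname{tr}A_\eps)ds$ is a martingale. Stop it at $j=\lceil T/\eps^2\rceil$, and use \eqref{W} and the strong Markov property on $[T,T+\eps^2]$. We find $\operatorname{tr}A_\eps\,\E T\le3D^2+K\eps^2$. Now let $t\to\infty$.
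\end{proof}

\section{Homogenization of the Dirichlet problem}

The boundary of $G$ is of class $C^2$, and $g\in C^2(\overline G)$. We fix $p\in(d,\infty)$. The function $f:\T^d\times\R^d\times\R\times\R^d\to\R$ satisfies the following conditions.

\smallskip
\noindent{\bf (F1)} $f(\xi,x,y,z)$ is continuous, and nonincreasing in $y$.

\smallskip
\noindent{\bf (F2)} For each $R$ there are a constant $K_R$ and a concave modulus of continuity $\varpi_R$ such that, whenever $|x|,|x'|,|y|,|y'|\le R$,
\begin{align*}
|f(\xi,x,y,z)-f(\xi,x,y,z')|&\le K_R(1+|z|+|z'|)|z-z'|,\\
|f(\xi,x,y,z)-f(\xi,x',y',z)|&\le\varpi_R(|x-x'|+|y-y'|)(1+|z|^2).
\end{align*}
For the error estimate only, we add

\smallskip
\noindent{\bf (F3)} $\partial G$ and $g$ are of class $C^3$, and one can take $\varpi_R(s)=K_Rs$.

\smallskip
In \cite{PS}, $f$ is continuous, strictly monotone in $y$, Lipschitz in $z$ and of linear growth. Such an $f$ satisfies (F1) and (F2), since $f/(1+|z|^2)$ is then uniformly continuous for bounded $x,y$.

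The BSDE attached to \eqref{pde} is
\begin{equation}\label{bsde}
Y_{t\wedge\tau}=g(X_\tau)+\int_{t\wedge\tau}^\tau f(\bX_s,X_s,Y_s,Z_s)\,ds-\int_{t\wedge\tau}^\tau Z_s\,dB_s,\qquad t\ge0 .
\end{equation}
A \emph{solution} is a progressive pair $(Y,Z)=(Y^{\eps,x},Z^{\eps,x})$ with $Y$ bounded and continuous and $\int_0^\tau|Z_s|^2ds<\infty$ a.s. We put $u^\eps(x)=Y_0^{\eps,x}$. By It\^o's formula and the uniqueness proved below, any solution of \eqref{pde} in $C^2(\overline G)$ equals $u^\eps$. The process $Y$ used in \cite{PS} is bounded (see the proof of Theorem 3.6 there), so under the hypotheses of that paper $u^\eps$ is the viscosity solution studied in it. In general we do not claim that $u^\eps$ is continuous.

For $\eps\geq 0$ define
\[
\overline L_\eps v=\tfrac12A_\eps:D^2v+\nabla v\,C_\eps,\qquad
\overline f_\eps(x,y,q)=\int_{\T^d}f(\xi,x,y,q\Lambda_\eps(\xi))\,\mu_\eps(d\xi),
\]
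and write $\overline L=\overline L_0$, $\overline f=\overline f_0$. The homogenized problem is
\begin{equation}\label{lim}
\overline Lu+\overline f(x,u,\nabla u)=0\ \text{ a.e. in }G,\qquad u=g\ \text{ on }\partial G .
\end{equation}
With quadratic growth and no strict monotonicity, \eqref{lim} may have no solution. Our theorem applies whenever it has one, for instance in the following cases (see section \ref{proofs} for the proof). Each of them contains the nonlinearities of \cite{PS}.

\begin{proposition}\label{solv}
Assume (A1)--(A4), (F1) and (F2). Suppose that for some $M\ge0$ one of the following holds for all $\xi$, $z$ and $x\in\overline G$:
\[
\text{\rm(a)}\quad f(\xi,x,M,0)\le0\le f(\xi,x,-M,0);\qquad\quad
\text{\rm(b)}\quad|f(\xi,x,0,z)|\le M(1+|z|).
\]
Then \eqref{lim} has a solution in $W^{2,p}(G)$.
\end{proposition}

For $u\in C^1(\overline G)$ let
\[
\kappa(\eps)=|A_\eps-A|+|C_\eps-C|+\sup_{x\in\overline G}\big|(\overline f_\eps-\overline f)(x,u(x),\nabla u(x))\big| .
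\]
This quantity measures the effect of the perturbation $\eps c$ on the cell problem. It tends to $0$ by (A3) and Corollary \ref{cont}, and it vanishes if $c=0$. Here is the main result.

\begin{theorem}\label{main}
Assume (A1)--(A4), (F1) and (F2), and let $u\in W^{2,p}(G)$ solve \eqref{lim}. For all small $\eps$ and all $x\in\overline G$, equation \eqref{bsde} has a unique solution. Set
\[
\mathcal D(\eps)=\sup_{x\in\overline G}\Big\{|u^\eps(x)-u(x)|
+\Big(\E\int_0^\tau|Z_s^{\eps,x}-\nabla u(X_s)\Lambda_\eps(\bX_s)|^2ds\Big)^{1/2}\Big\}.
\]
\begin{itemize}
\item[(i)] $\mathcal D(\eps)\to0$ as $\eps\to0$.
\item[(ii)] If (F3) holds, then $\mathcal D(\eps)\le K(\eps+\kappa(\eps))$.
\end{itemize}
\end{theorem}

The next proposition, also proved in section \ref{proofs}, verifies (A3) and bounds $\kappa$ in two situations.

\begin{proposition}\label{kappa}
Assume (F1) and (F2).
\begin{itemize}
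\item[(a)] Assume (A1), (A2), $\mu(b)=0$, and $c=\sigma\vartheta$ for a bounded periodic Borel function $\vartheta$. Then (A3) holds with $C=\mu(\Lambda\vartheta)$, and $\kappa(\eps)\le K\eps$.
\item[(b)] Assume (H1.1)--(H1.4). Then $\hb\in C^{1,\alpha}$ for some $\alpha\in(0,1]$, one can take $\Lambda=(I+\nabla\hb)\sigma$, and (A3) holds with $C=\mu((I+\nabla\hb)c)$. For any such $\alpha$, if $f$ is $\alpha$-H\"older in $\xi$, locally uniformly in $(x,y,z)$, then $\kappa(\eps)\le K\eps^\alpha$.
\end{itemize}
\end{proposition}

In case (b) our effective coefficients are those of \cite{PS}. We therefore obtain

\begin{corollary}
Under the hypotheses of \cite[Theorem 3.1]{PS}, $u^\eps\to u$ uniformly on $\overline G$. In Theorem \ref{main}(ii), $\mathcal D(\eps)\le K\eps$ in case (a) of Proposition \ref{kappa}, and $\mathcal D(\eps)\le K\eps^\alpha$ in case (b) with $f$ H\"older as stated there.
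\end{corollary}

\subsection{The homogenization estimate}

We assume (A1)--(A4), (F1) and (F2) throughout this subsection. The plan is to compare $Y$ with $v(\hX)$, where $v$ is a smooth approximation of $u$, as is done in \cite{PS}. Instead of weak convergence, we use four propositions whose proofs are in section \ref{proofs}.

For a progressive process $a$, let
\[
[a]=\sup_S\Big\|\E\Big(\int_S^\tau|a_s|\,ds\,\Big|\,\F_S\Big)\Big\|_\infty ,
\]
where $S$ ranges over stopping times bounded by $\tau$. Lemma \ref{exit} and the strong Markov property give $[1]\le[W_\eps(\bX)]\le K$. In the first proposition only the integral of the residual $r$ has to be small, not $r$ itself.

\begin{proposition}\label{stab}
Let $(Y,Z)$ solve \eqref{bsde}. Let $r$ be a Borel function with $r(\cdot)/W_\eps(\cdot/\eps)$ bounded, and let $(Y',Z')$ satisfy
\[
dY'_t=\big[r(X_t)-f(\bX_t,X_t,Y'_t,Z'_t)\big]dt+Z'_t\,dB_t\quad\text{on }[0,\tau].
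\]
Suppose that $|X|,|Y|,|Y'|\le R$ on $[0,\tau]$ and $[|Z'|^2]\le R$. If
\[
\Theta\ge\|Y_\tau-Y'_\tau\|_\infty+\sup_{x'\in\overline G}\Big\|\int_0^{\tau^\eps_{x'}}r(X_s^{\eps,x'})\,ds\Big\|_{L^2(\Omega)},
\]
then, with $K$ depending on $R$ but not on $r$,
\[
\sup_{t\le\tau}|Y_t-Y'_t|\le K\Theta\ \text{ a.s.},\qquad
\E\int_0^\tau|Z_s-Z'_s|^2ds\le K\Theta\big(\Theta+\varpi_R(\Theta)\big).
\]
\end{proposition}

Call $f$ \emph{truncated} if (F2) holds with a constant and a modulus $\varpi$ independent of $R$, if $|f|\le K(1+|z|^2)$, and if $f(\xi,x,M',0)\le0\le f(\xi,x,-M',0)$ for some $M'\ge\sup_{\partial G}|g|$.

\begin{proposition}\label{exist}
Equation \eqref{bsde} has at most one solution. If $f$ is truncated, it has one, and $|Y|\le M'$.
\end{proposition}

Let $N=\lceil\tau/\eps^2\rceil$, so that $\{j<N\}=\{t_j<\tau\}\in\F_{t_j}$. For a bounded Borel function $\omega\ge0$ on $\overline G$, put
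\[
\Occ(\omega)=\sup_{x\in\overline G}\E\sum_{0\le j<N}\eps^2\omega(X_{t_j}).
\]
Lemma \ref{exit} gives $\Occ(1)\le K$. The inequality $(\sum a_j)^2\le2\sum_ja_j\sum_{i\ge j}a_i$ for $a_j\geq0$ and the Markov property give
\begin{equation}\label{khas}
\E\Big(\sum_{j<N}\eps^2\omega(X_{t_j})\Big)^2\le2\,\Occ(\omega)^2 .
\end{equation}
The third proposition is a quantitative ergodic theorem.

\begin{proposition}\label{aver}
Let $F$ and $F_0$ be Borel functions such that, for all $x\in\overline G$, $x'\in\R^d$ and $\xi\in\T^d$,
\[
|F(x',\xi)|\le mW_\eps(\xi),\qquad
|F(x',\xi)-F_0(x,\xi)|\le\omega(x)\Big(1+\frac{|x'-x|}\eps\Big)^{d+3}W_\eps(\xi).
\]
Then, with $\overline F_0(x)=\mu_\eps(F_0(x,\cdot))$ and for every starting point in $\overline G$,
\[
\Big\|\int_0^\tau F(X_s,\bX_s)\,ds-\sum_{j<N}\eps^2\,\overline F_0(X_{t_j})\Big\|_{L^2(\Omega)}\le K\big(\eps m+\Occ(\omega)\big).
\]
\end{proposition}

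The last one is a substitute for Krylov's estimate. It holds for the degenerate process at scales larger than $\eps$. Let $\psi(x)=\psi_0(1+|x|^2)^{-(d+2)/2}$, normalized by $\int\psi=1$, and let $\psi_r=r^{-d}\psi(\cdot/r)$ for $r>0$. Note that
\begin{equation}\label{kernel}
|\nabla\psi_r|\le Kr^{-1}\psi_r,\qquad \psi_r(x+x')\le K(1+|x'|/r)^{d+2}\psi_r(x).
\end{equation}

\begin{proposition}\label{krylov}
For every $h\in L^p(\R^d)$, we have $\Occ(|h|*\psi_\eps)\le K\|h\|_{L^p(\R^d)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
{\sc Step 1: Truncation.} Take $M>\|u\|_\infty+1$ such that $\overline G$ lies in the ball $\{|x|\le M\}$. Let $\pi$ be the projection onto this ball and $T_M$ the projection onto $[-M,M]$. With $M'=M+\sup|f(\xi,\pi x,\pm M,0)|$, the function
\[
f(\xi,\pi x,T_My,z)+T_My-T_{M'}y
\]
is truncated. It inherits (F1), and also (F3) if that holds. It equals $f$ for $x\in\overline G$ and $|y|\le M$, so $u$ and $\kappa$ are unaffected if we substitute it for $f$. We do so in the remaining steps, and let $(Y,Z)$ be given by Proposition \ref{exist}.

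Step 3 will show that $\sup_{t\le\tau}|Y_t-u(X_t)|\le1$ for all small $\eps$ and all $x$. Then $(Y,Z)$ solves the original BSDE, and it is the only solution by Proposition \ref{exist}.

\medskip\noindent
{\sc Step 2: Comparison with a smooth function.} Let $v\in C_b^3(\R^d)$. In this step $K$ depends on $v$ only through a bound on $\|v\|_{C^1}$. Put
\begin{gather*}
m_v=1+\|D^2v\|_\infty,\qquad
\omega_v(x)=\sup_{x'\in\R^d}\frac{|D^2v(x')-D^2v(x)|}{(1+|x'-x|/\eps)^{d+3}},\\
\Res_\eps v=\overline L_\eps v+\overline f_\eps(\cdot,v,\nabla v).
\end{gather*}
With $\widehat x=x+\eps\hb_\eps(\xi)$, define
\[
F(x,\xi)=\tfrac12\Lambda_\eps\Lambda_\eps^*(\xi):D^2v(\widehat x)+\nabla v(\widehat x)C_\eps
+f\big(\xi,x,v(\widehat x),\nabla v(\widehat x)\Lambda_\eps(\xi)\big).
\]
Let $F_0$ be the same expression with $x$ in place of $\widehat x$. Then $\overline F_0=\Res_\eps v$ and $|F|\le Km_vW_\eps$. Writing $s=1+|x'-x|/\eps$, we have $|\widehat{x'}-x|\le K\eps s$, and $\varpi(K\eps s)\le Ks\varpi(\eps)$ by concavity. So (F2) yields
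\[
|F(x',\xi)-F_0(x,\xi)|\le K\big(\omega_v(x)+\eps m_v+\varpi(\eps)\big)s^{d+3}W_\eps(\xi).
\]

By \eqref{hatX} and It\^o's formula, the pair $Y'=v(\hX)$, $Z'=\nabla v(\hX)\Lambda_\eps(\bX)$ satisfies the hypotheses of Proposition \ref{stab} with $r(x)=F(x,x/\eps)$. Moreover $|Y_\tau-Y'_\tau|\le\|u-v\|_{C(\overline G)}+K\eps$. By Proposition \ref{aver} and \eqref{khas}, we may take
\begin{equation}\label{Theta}
\Theta=K\Big(\|u-v\|_{C^1(\overline G)}+\eps m_v+\varpi(\eps)+\Occ(\omega_v)+\Occ(|\Res_\eps v|)\Big).
\end{equation}
On $[0,\tau]$ we also have $|v(\hX)-u(X)|+|\nabla v(\hX)-\nabla u(X)|\le K\Theta$. Proposition \ref{stab} and Lemma \ref{exit} now give, for every $x\in\overline G$,
\begin{equation}\label{basic}
\sup_{t\le\tau}|Y_t-u(X_t)|\le K\Theta,\qquad
\mathcal D(\eps)\le K\big(\Theta+\sqrt{\Theta\,\varpi(\Theta)}\big).
\end{equation}

\medskip\noindent
{\sc Step 3: Proof of} (i). Extend $u$ to an element of $W^{2,p}(\R^d)$. Fix $v\in C_c^\infty(\R^d)$ with $\|v-u\|_{W^{2,p}(\R^d)}\le1$. Since $p>d$, this bounds $\|v\|_{C^1}$.

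We have $\omega_v\le\eps\|D^3v\|_\infty$. By (A3) and Corollary \ref{cont}, $\Res_\eps v\to\Res_0v$ uniformly on $\overline G$. Let $h\ge0$ be continuous, compactly supported and equal to $|\Res_0v|$ on $\overline G$. As $h*\psi_\eps\to h$ uniformly, Proposition \ref{krylov} gives $\limsup_\eps\Occ(|\Res_\eps v|)\le K\|h\|_{L^p}$. Taking the infimum over $h$, we obtain
\[
\limsup_{\eps\to0}\Theta\le K\big(\|u-v\|_{C^1(\overline G)}+\|\Res_0v\|_{L^p(G)}\big).
\]
Since $\Res_0u=0$ in $G$, the right-hand side tends to $0$ as $v\to u$ in $W^{2,p}$. By \eqref{basic}, this proves (i) and the claim made in Step 1.

\medskip\noindent
{\sc Step 4: Proof of} (ii). By (F2), (F3) and \eqref{W}, the functions $\overline f_\eps$ are Lipschitz on $\{|q|\le R\}$ for each $R$, uniformly in $\eps$. Hence $\overline Lu\in W^{1,p}(G)$, and $u\in W^{3,p}(G)$ by linear regularity theory \cite[Theorem 9.19]{GT}. Extend $u$ to a compactly supported element of $W^{3,p}(\R^d)\subset C_b^2(\R^d)$.

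Let $\varrho\ge0$ be a smooth mollifier supported in the unit ball. Put $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$, $v=u*\varrho_\eps$ and $\Psi=|D^3u|*\psi_\eps$. Then $\|v\|_{C^2}\le K$, $\|v-u\|_{C^1}\le K\eps$ and $|D^3v|\le K\Psi$. By \eqref{kernel}, $\omega_v\le K\eps\Psi$.

The function $E=\Res_0u$ vanishes in $G$ and satisfies $|\nabla E|\le K(1+|D^3u|)$ on $\R^d$. For $x\in\overline G$, the set $G$ occupies at least a fixed fraction of the ball $B(x,\eps)$. Poincar\'e's inequality in that ball gives
\[
|E*\varrho_\eps(x)|\le K\eps^{1-d}\int_{B(x,\eps)}|\nabla E|\le K\eps(1+\Psi(x)).
\]
The function $h=\overline f(\cdot,u,\nabla u)$ is Lipschitz on $\R^d$, and
\[
\Res_0v=E*\varrho_\eps+(h-h*\varrho_\eps)+\big(\overline f(\cdot,v,\nabla v)-h\big).
\]
The last two terms are $O(\eps)$. Also $|\Res_\eps v-\Res_0v|\le K(\eps+\kappa(\eps))$ on $\overline G$. Therefore $|\Res_\eps v|\le K\eps(1+\Psi)+K\kappa(\eps)$ on $\overline G$.

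Proposition \ref{krylov} gives $\Occ(\Psi)\le K$. Thus $\Theta\le K(\eps+\kappa(\eps))$ in \eqref{Theta}, and (ii) follows from \eqref{basic}.
\end{proof}

\subsection{Sharpness of the result}

We first show that (A3) is necessary, and that neither term in Theorem \ref{main}(ii) can be omitted.

\begin{proposition}\label{sharp}
Assume (A1), (A2) and (A4). Consider the data $f\equiv s\in\R$ and $g(x)=\mathbf e\cdot x$, with $\mathbf e\in\R^d$.
\begin{itemize}
\item[(i)] Suppose that at some $x\in G$ the values $u^\eps(x)$ converge for all $(s,\mathbf e)$, with a nonzero limit for $(s,\mathbf e)=(1,0)$. Then (A3) holds.
\item[(ii)] If (A3) holds and $s=-\mathbf e\cdot C$, then $\|u^\eps-u\|_\infty\ge K^{-1}|\mathbf e\cdot(C_\eps-C)|-K\eps$ for small $\eps$.
\item[(iii)] If $c=0$, $\mu(b)=0$, $s=0$ and $\mathbf e\cdot b\not\equiv0$, then $\liminf_{\eps\to0}\eps^{-1}\|u^\eps-u\|_\infty>0$.
\end{itemize}
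\end{proposition}

The hypothesis of (i) holds as soon as these problems homogenize to those of some elliptic operator with constant coefficients.

\begin{proof}
By \eqref{hatX} and Lemma \ref{exit},
\[
u^\eps(x)=\E[\mathbf e\cdot X_\tau+s\tau]=\mathbf e\cdot x+(\mathbf e\cdot C_\eps+s)\E\tau^\eps_x+O(\eps).
\]
This proves (i). In (ii) and (iii) we have $u(x)=\mathbf e\cdot x$. Under (A3), Theorem \ref{main} with $f=1$, $g=0$ shows that $\E\tau_x^\eps$ has a positive limit for $x\in G$, and (ii) follows.

For (iii), choose $\xi$ and $t$ with $a=\int_0^t\mathbf e\cdot P_rb(\xi)\,dr\ne0$. Start $X$ from points $x_\eps\in\eps(\xi+\Z^d)$ which converge to a point of $G$, so that $\Prb(\tau\le\eps^2t)\to0$. As $u^\eps(X_{\cdot\wedge\tau})$ is a martingale,
\[
2\|u^\eps-u\|_\infty\ge\big|\E\,\mathbf e\cdot(X_{\eps^2t\wedge\tau}-x_\eps)\big|=\eps(|a|+o(1)).\qedhere
\]
\end{proof}

For degenerate operators, $C_\eps$ can behave badly even when all the coefficients are smooth. The examples are built in section \ref{proofs}.

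\begin{proposition}\label{example}
Let $d=3$, $\mathbf e=(0,0,1)$ and $0<\gamma<1$.
\begin{itemize}
\item[(a)] There are coefficients satisfying (H1.1), (H1.2), (H1.4) and (A4) for which $\mathbf e\cdot C_\eps\ge\eps^{\gamma-1}$ for all small $\eps$.
\item[(b)] There are coefficients satisfying (H1.1)--(H1.5) for which $\mathbf e\cdot(C_\eps-C)\ge\eps^\gamma$ for all small $\eps$.
\end{itemize}
\end{proposition}

In case (a), take $f=1-y$ and $g=0$. Then $0\le u^\eps=1-\E e^{-\tau}\le K/|C_\eps|\to0$ by Lemma \ref{exit}, and the limit $0$ solves no equation of the form $\overline Lu+1-u=0$. So homogenization can fail if (H1.3) is deleted and nothing is put in its place. In case (b), Proposition \ref{sharp}(ii) shows that the error is at least of order $\eps^\gamma$.

\section{Proofs of the technical propositions}\label{proofs}

\subsection{Proof of Proposition \ref{solv}}

We use the following a priori estimate of Amann and Crandall \cite{AC}. If $w\in W^{2,p}(G)$ vanishes on $\partial G$, $|w|\le R$ and $|\overline Lw|\le R(1+|\nabla w|^2)$, then $\|w\|_{W^{2,p}}$ is bounded in terms of $R$, $p$, $G$ and $\overline L$.

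For $w\in C^1(\overline G)$, let $\mathcal Tw\in W^{2,p}(G)$ solve $\overline L(\mathcal Tw)=-\overline f(\cdot,w,\nabla w)$ with boundary values $g$. The map $\mathcal T$ is continuous and compact on $C^1(\overline G)$. By the Leray--Schauder theorem, it suffices to bound the solutions of $u=t\mathcal Tu$, $0\le t\le1$. The estimate above, applied to $u-tg$, reduces this to a bound on $\|u\|_\infty$.

Let $M_1=\max(M,\|g\|_\infty)$ and consider the open set $\{u>M_1\}$. In case (a), on this set
\[
\overline f(x,u,\nabla u)\le\overline f(x,M,\nabla u)\le K(1+|\nabla u|)|\nabla u| .
\]
So $\overline Lu+\nabla u\,\beta\ge0$ there, for some bounded vector field $\beta$. By Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}, the set is empty. In case (b) we get $\overline Lu+\nabla u\,\beta\ge-K$ with $|\beta|\le K$, and the same theorem gives $u\le M_1+K$. The lower bounds are symmetric.\qed

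\subsection{Proof of Proposition \ref{kappa}}

In both cases we shall find a function $\widehat c$ such that $\tX=\tX^{\eps,\xi}$ satisfies
\begin{equation}\label{unpert}
\tX_1+\hb(\tX_1)=\xi+\hb(\xi)+\eps\int_0^1\widehat c(\tX_s)\,ds+\int_0^1\Lambda(\tX_s)\,dB_s,
\end{equation}
with $\E\int_0^1(|\widehat c|^2+|\Lambda|^2)(\tX_s)ds\le K$. We shall also estimate $\mu_\eps-\mu$.

\medskip\noindent{\bf Case (a).} Let $D$ be the value at time $1$ of the stochastic exponential of $\eps\int\vartheta(\tX^{0,\xi})\cdot dB$. Then $\|D-1\|_{L^2}\le K\eps$. Under $D\cdot\Prb$, the pair $(\tX^{0,\xi},B-\eps\int\vartheta(\tX^{0,\xi})ds)$ has on $[0,1]$ the law of $(\tX^{\eps,\xi},B)$. So \eqref{mart} and \eqref{W} for $\eps=0$ give \eqref{unpert}, with $\widehat c=\Lambda\vartheta$.

It also follows that $\|(P_1^\eps-P_1)h\|_\infty\le K\eps\|h\|_\infty$. The identity $\mu_\eps-\mu=\sum_{n\ge0}\mu_\eps(P^\eps_1-P_1)P_n$ and \eqref{gap} give $\|\mu_\eps-\mu\|_{TV}\le K\eps$. If $|h|\le W_0$, the functions $\xi\mapsto\E\int_0^1h(\tX^{\eps,\xi}_s)ds$ are uniformly bounded. By \eqref{W} and the Cauchy--Schwarz inequality, they are within $K\eps$ of their value at $\eps=0$. Their $\mu_\eps$-average is $\mu_\eps(h)$, so
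\begin{equation}\label{respa}
|\mu_\eps(h)-\mu(h)|\le K\eps\qquad\text{if }|h|\le W_0 .
\end{equation}

\medskip\noindent{\bf Case (b).} Let $L$ be the generator of $P$. For smooth $h$ with $\mu(h)=0$, the function $h^T=\int_0^TP_th\,dt$ is smooth and $Lh^T=P_Th-h$. By \eqref{C1gap}, $h^T$ converges in $C^1$ as $T\to\infty$, and $\|h^T\|_{C^1}\le K\|h\|_{C^1}$.

Take $h=b$, apply It\^o's formula to $\tX+b^T(\tX)$ and let $T\to\infty$. For $\eps=0$ this identifies $\Lambda=(I+\nabla\hb)\sigma$. For $\eps>0$ it gives \eqref{unpert}, with $\widehat c=(I+\nabla\hb)c$.

Since the coefficients are smooth, $\|P_tb\|_{C^2}\le Ke^{Kt}$. Interpolating with \eqref{C1gap}, we see that $\|P_tb\|_{C^{1,\alpha}}$ decays exponentially if $\alpha>0$ is small. Thus $\hb\in C^{1,\alpha}$.

Finally, let $T\to\infty$ in $\mu_\eps(Lh^T+\eps\nabla h^Tc)=0$. This gives $|\mu_\eps(h)-\mu(h)|\le K\eps\|h\|_{C^1}$ for all smooth $h$. By mollification at scale $\eps$,
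\begin{equation}\label{respb}
|\mu_\eps(h)-\mu(h)|\le K\eps^\alpha\|h\|_{C^{0,\alpha}},\qquad0<\alpha\le1 .
\end{equation}

\medskip\noindent{\bf Conclusion.} Let $\delta=\hb_\eps-\hb$. Subtracting \eqref{unpert} from \eqref{mart}, we get
\begin{equation}\label{diff}
\int_0^1(\Lambda_\eps-\Lambda)(\tX_s)\,dB_s=\delta(\tX_1)-\delta(\xi)+\eps\int_0^1(\widehat c(\tX_s)-C_\eps)\,ds .
\end{equation}
Take expectations. Integration against $\mu_\eps$ shows that $C_\eps=\mu_\eps(\widehat c)$, and then $\|\delta-P_1^\eps\delta\|_\infty\le K\eps$. By \eqref{gap},
\[
\delta-\mu_\eps(\delta)=\sum_{n\ge0}P_n^\eps(\delta-P_1^\eps\delta)=O(\eps)
\]
uniformly. It\^o's isometry in \eqref{diff} now gives $\mu_\eps(|\Lambda_\eps-\Lambda|^2)\le K\eps^2$.

By (F2) and the Cauchy--Schwarz inequality, replacing $\Lambda_\eps$ by $\Lambda$ in $A_\eps$ and $\overline f_\eps$ therefore costs $O(\eps)$, locally uniformly. It remains to apply \eqref{respa} or \eqref{respb} to the functions $\widehat c$, $\Lambda\Lambda^*$ and $f(\cdot,x,y,q\Lambda(\cdot))$.\qed

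\subsection{Proof of Proposition \ref{stab}}

We remove the dependence on $z$ by a change of measure, following Briand and Hu \cite{BH} and, in the quadratic case, Briand and Confortola \cite{BC}. Two facts are needed.

First, suppose that $dY=-\varphi\,dt+Z\,dB$ on $[0,T]$ for a stopping time $T\le\tau$, with $|Y|\le R$ and $|\varphi|\le K_0(1+|Z|^2)$. For $k=2K_0+2$, the drift of $e^{kY}$ is at least $ke^{kY}(|Z|^2-K_0)$. Since $[1]\le K$, localization gives
\begin{equation}\label{bmo}
\big[|Z|^2\mathbf 1_{[0,T]}\big]\le K(R,K_0).
\end{equation}

Second, let $\beta$ vanish after $\tau$, with $[|\beta|^2]\le R'$. Then $\int\beta\cdot dB$ is a BMO martingale. By \cite[Theorems 2.3 and 3.1]{Ka}, its stochastic exponential $D$ is the density process of a probability $\Q\sim\Prb$, and $\E[(D_\infty/D_S)^k|\F_S]\le K$ for all stopping times $S$. Here $k>1$ and $K$ depend only on $R'$. Combine this with H\"older's inequality and the energy inequalities $\E[(\int_S^\tau|a_s|ds)^n|\F_S]\le n!\,[a]^n$. For stopping times $S\le\tau$ we obtain
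\begin{equation}\label{transfer}
\E^{\Q}\Big(\int_S^\tau|a_s|\,ds\,\Big|\,\F_S\Big)\le K(R')\,[a].
\end{equation}

We now prove the proposition, omitting the arguments $\bX,X$ of $f$. Put $\zeta=Z-Z'$ and $\Delta=f(Y,Z)-f(Y',Z)$. By (F1), $(Y-Y')\Delta\le0$. By (F2) we can write $f(Y',Z)-f(Y',Z')=\zeta\beta$ on $[0,\tau]$, with $\beta$ progressive and $|\beta|\le K(1+|Z|+|Z'|)$. By \eqref{bmo}, $[|\beta|^2]\le K$. Let $\Q$ be the associated probability, and $B^{\Q}=B-\int\beta\,ds$.

For $t\le\tau$, let $\eta_t=\E(\int_t^\tau r(X_s)ds\,|\,\F_t)$, so that $d\eta=-r(X)dt+\Gamma\,dB$ for some process $\Gamma$. The strong Markov property gives $|\eta|\le\Theta$. It also gives $[|\Gamma|^2]\le\Theta^2$, because $\E(\int_S^\tau|\Gamma_s|^2ds|\F_S)$ is the conditional variance of $\int_S^\tau r(X_s)ds$. The process $U=Y-Y'-\eta$ satisfies $|U_\tau|\le\Theta$ and
\[
dU=-(\Delta+\zeta\beta)\,dt+(\zeta-\Gamma)\,dB=-(\Delta+\Gamma\beta)\,dt+(\zeta-\Gamma)\,dB^{\Q}.
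\]
Where $U>\Theta$ we have $Y>Y'$, hence $\Delta\le0$. Since $U$ is bounded, Tanaka's formula, localization and \eqref{transfer} give, for $t\le\tau$,
\[
(U_t-\Theta)^+\le\E^{\Q}\Big(\int_t^\tau|\Gamma_s||\beta_s|\,ds\,\Big|\,\F_t\Big)
\le K[|\Gamma|^2]^{1/2}[|\beta|^2]^{1/2}\le K\Theta .
\]
The same argument applies to $-U$, and the first estimate follows.

Consequently $|\Delta|\le K\varpi_R(\Theta)(1+|Z|^2)$. It\^o's formula for $U^2$ under $\Prb$ yields
\begin{align*}
\E\int_0^\tau|\zeta-\Gamma|^2ds&\le\Theta^2+2\E\int_0^\tau U(\Delta+\zeta\beta)\,ds\\
&\le\Theta^2+K\Theta\varpi_R(\Theta)+K\Theta\Big(\E\int_0^\tau|\zeta|^2ds\Big)^{1/2}.
\end{align*}
As $\E\int_0^\tau|\Gamma|^2ds\le\Theta^2$, the second estimate follows from Young's inequality.\qed

\subsection{Proof of Proposition \ref{exist}}

Uniqueness follows from \eqref{bmo} and Proposition \ref{stab} with $r=0$ and $\Theta=0$.

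Let $f$ be truncated. By Kobylanski's theorem \cite[Theorem 2.3]{Ko}, a BSDE on $[0,n]$ has a bounded solution if its terminal value is bounded and its driver is continuous in $(y,z)$ and bounded by $K(1+|z|^2)$. Let $(Y^n,Z^n)$ be such a solution for the driver $\mathbf 1_{\{s<\tau\}}f$ and the terminal value $g(X_\tau)\mathbf 1_{\{\tau\le n\}}$. The process $Y^n$ is constant after $\tau\wedge n$.

Write $f(Y^n,Z^n)=f(Y^n,0)+Z^n\beta$ on $[0,\tau\wedge n]$ and change the measure as above, which \eqref{bmo} permits. Then $(\pm Y^n-M')^+$ are bounded submartingales that vanish at time $\tau\wedge n$. Hence $|Y^n|\le M'$, and \eqref{bmo} holds uniformly in $n$.

Let $m>n$, and linearize $f(Y^n,Z^m)-f(Y^n,Z^n)$ in the same way. Under the resulting probability $\Q$, $|Y^m-Y^n|$ is a submartingale on $[0,\tau\wedge n]$, with final value at most $2M'\mathbf 1_{\{\tau>n\}}$. For $t<n$, Markov's inequality and \eqref{transfer} with $a=1$ give
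\[
|Y^m_{t\wedge\tau}-Y^n_{t\wedge\tau}|\le2M'\,\Q(\tau>n\,|\,\F_{t\wedge\tau})\le\frac K{n-t}.
\]
So $Y^n$ converges uniformly on $\Omega\times[0,T]$ for each $T$. The drivers are bounded in $L^1$ by \eqref{bmo}. It\^o's formula for $|Y^m-Y^n|^2$ therefore shows that $Z^n\mathbf 1_{[0,\tau\wedge T]}$ is Cauchy in $L^2$. By (F2) the drivers converge in $L^1$ on $[0,\tau\wedge T]$. Since $\tau<\infty$ a.s., the limit solves \eqref{bsde}.\qed

\subsection{Proof of Proposition \ref{aver}}

We combine Khasminskii's device of freezing the slow variable \cite{Kh} with the correctors \eqref{poisson}. Let $\overline F(x)=\mu_\eps(F(x,\cdot))$. Taking $x'=x$ in the hypothesis gives $|\overline F-\overline F_0|\le K\omega$ on $\overline G$. By \eqref{khas} we may thus assume that $F_0=F$, after doubling $\omega$.

Let $\chi(x,\cdot)=\chi_{F(x,\cdot)}$. This function is jointly Borel. By \eqref{poisson} and linearity,
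\[
|\chi|\le Km,\qquad|\chi(x',\xi)-\chi(x,\xi)|\le K\omega(x)(1+|x'-x|/\eps)^{d+3}\quad(x\in\overline G).
\]
Define
\[
\Xi_j=\int_{t_j}^{t_{j+1}}F(X_s,\bX_s)\,ds-\eps^2\overline F(X_{t_j})
+\eps^2\big[\chi(X_{t_{j+1}},\bX_{t_{j+1}})-\chi(X_{t_j},\bX_{t_j})\big].
\]
By \eqref{W}, $\E(\Xi_j^2|\F_{t_j})\le K\eps^4m^2$. If the first argument of $F$ and $\chi$ is replaced everywhere by $X_{t_j}$, the conditional mean of $\Xi_j$ vanishes, by \eqref{poisson}. The variable $R_j=1+\sup_{t_j\le s\le t_{j+1}}|X_s-X_{t_j}|/\eps$ has bounded conditional moments of all orders. So on $\{j<N\}$, by \eqref{W} and the Cauchy--Schwarz inequality,
\[
|\E(\Xi_j|\F_{t_j})|\le K\omega(X_{t_j})\,\E\Big(R_j^{d+3}\int_{t_j}^{t_{j+1}}W_\eps(\bX_s)\,ds\,\Big|\,\F_{t_j}\Big)\le K\eps^2\omega(X_{t_j}).
\]
By \eqref{khas}, the sum of these conditional means over $j<N$ has $L^2$ norm at most $K\Occ(\omega)$. The variables $\mathbf 1_{\{j<N\}}(\Xi_j-\E(\Xi_j|\F_{t_j}))$ are orthogonal, so their sum has second moment at most $K\eps^4m^2\E N\le K\eps^2m^2$. Thus
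\[
\Big\|\sum_{j<N}\Xi_j\Big\|_{L^2(\Omega)}\le K(\eps m+\Occ(\omega)).
\]
In this sum the terms in $\chi$ telescope to $O(\eps^2m)$. Finally $\tau\le t_N\le\tau+\eps^2$, so $\int_\tau^{t_N}F(X_s,\bX_s)ds$ has $L^2$ norm at most $K\eps^2m$, by \eqref{W} and the strong Markov property.\qed

\subsection{Proof of Proposition \ref{krylov}}

We bound the best constant in terms of itself, in the spirit of the perturbation argument of Stroock and Varadhan \cite[Chapter 7]{StV}. Let $r=\ell\eps$, with $\ell\ge1$ to be chosen. The constants $K$ below do not depend on $\ell$. Set
\[
\mathcal N=\sup\{\Occ(|h|*\psi_r):\|h\|_{L^p}\le1\}.
\]
This is finite, since $\|h*\psi_r\|_\infty\le Kr^{-d/p}\|h\|_{L^p}$.

Let $h\ge0$ with $\|h\|_{L^p}\le1$, and solve $w-\frac12A_\eps:D^2w=h$ in $\R^d$. The Calder\'on--Zygmund estimate and Sobolev's embedding give $\|w\|_{W^{2,p}}+\|w\|_{C^1}\le K$. Put $v=w*\psi_r$ and
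\[
F(x,\xi)=\tfrac12\Lambda_\eps\Lambda_\eps^*(\xi):D^2v(x+\eps\hb_\eps(\xi)),\qquad
F_0(x,\xi)=\tfrac12\Lambda_\eps\Lambda_\eps^*(\xi):D^2v(x).
\]
Then $\overline F_0=v-h*\psi_r$. It\^o's formula for $v(\hX)$ and Lemma \ref{exit} give
\[
\Big|\E\int_0^\tau F(X_s,\bX_s)\,ds\Big|\le2\|v\|_\infty+\|\nabla v\|_\infty|C_\eps|\,\E\tau\le K .
\]
We have $|D^2v|\le Kr^{-d/p}\le K/\eps$ and $|D^3v|\le Kr^{-1}|D^2w|*\psi_r$. By \eqref{kernel}, Proposition \ref{aver} applies with $m=K/\eps$ and $\omega=K\ell^{-1}|D^2w|*\psi_r$. Here $\Occ(\omega)\le K\mathcal N/\ell$, and therefore
\[
\Occ(h*\psi_r)\le\Occ(|v|)+K+K\mathcal N/\ell .
\]
Taking the supremum over $h$ gives $\mathcal N\le K+K\mathcal N/\ell$. For a fixed large $\ell$ we conclude that $\mathcal N\le2K$. The proposition follows, because $\psi_\eps\le\ell^d\psi_r$.\qed

\subsection{Proof of Proposition \ref{example}}

We place a current inside a periodic array of cylinders which the unperturbed diffusion cannot enter. The drift $\eps c$ pushes the process a distance of order $\eps$ into a cylinder, and an instability then carries it to the current. The competition between expansion and escape which decides the outcome already appears in the remark following Lemma 2.6 of \cite{HP}.

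\medskip\noindent{\sc Step 1: The coefficients.} Write $\xi=(w,\theta)\in\T^2\times\T$, with $\T^2=[-\frac12,\frac12)^2$. Let $h$ be a smooth even function on $\T^2$ such that $h=\frac14-|w|$ on the annulus $\frac18\le|w|\le\frac38$, $h>\frac18$ for $|w|<\frac18$, and $h<-\frac18$ for $|w|>\frac38$. Let $n=(\nabla h)^*$. Let $\phi\ge0$ be smooth and even, with $\{\phi>0\}=\{h>\frac1{16}\}$.

Let $I\subset\T$ be a closed interval of length $l<1$, and let $I_\pm\subset I$ be disjoint closed intervals of lengths $l_\pm>0$. Let $\eta\ge0$ be smooth on $\T$, with zero set $I$ and with $\eta(\theta_*)=1$ for some $\theta_*$. Given $a_\pm>0$, let $\lambda\le a_+$ be smooth on $\T$, with $\lambda=-a_-$ on $I_-$ and $\lambda=a_+$ on $I_+$. Define
\[
\sigma=\operatorname{diag}(h,h,1),\qquad
b=\Big(\big[(\lambda(\theta)+\tfrac12)h-\eta(\theta)-\tfrac12h^2\Delta h\big]n,\ \phi\Big),\qquad c=(n,0).
\]

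Write $\tX_t=(w_t,\theta_t)$ and $y_t=h(w_t)$. Let $\beta=\int n'(w)\cdot d(B^1,B^2)$, where $n'$ is a Borel unit vector field equal to $n$ on the annulus. Then $(\beta,B^3)$ is a planar Brownian motion. As long as $|y|\le\frac18$,
\[
dy=\big[(\lambda(\theta)+\tfrac12)y-\eta(\theta)+\eps\big]dt+y\,d\beta,
\]
and so
\begin{equation}\label{y}
y_t=\mathcal E_t\Big(y_0+\int_0^t\mathcal E_s^{-1}(\eps-\eta(\theta_s))\,ds\Big),\qquad
\mathcal E_t=\exp\Big(\beta_t+\int_0^t\lambda(\theta_s)\,ds\Big).
\end{equation}

\medskip\noindent{\sc Step 2: Conditions} (H1.2), (H1.4) {\sc and} (A4). The operator is elliptic off $\{h=0\}$. Take $U=\{h<0\}\times\T$, whose lift to $\R^3$ is connected. In the control system, $\theta$ can follow any smooth path, and $w$ any smooth path that avoids $\{h=0\}$. If $\theta=\theta_*$, $\eps\le\frac14$ and no control acts on $w$, then $\dot h\le-\frac12$ in a fixed neighbourhood of $\{h=0\}$. To reach $U$ in a fixed time, move $\theta$ to $\theta_*$ and hold it there. If $h\ge0$, bring $w$ into that neighbourhood and let it cross into $\{h<0\}$. Then hold it still. This proves (H1.2).

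By the support theorem, the unperturbed process visits every nonempty open subset of the lift of $U$ with positive probability, from any starting point. In particular $\mu$ charges every nonempty open subset of $U$.

For $\eps=0$, \eqref{y} shows that $\{h\le0\}$ is invariant. So it carries $\mu$, and $\mu(\phi)=0$. The symmetry $w\mapsto-w$ preserves $\mu$ and changes the sign of $b_1$ and $b_2$. Hence $\mu(b)=0$.

If $v^*Av=0$ for a unit vector $v$, then \eqref{mart} gives $|v\cdot(\tX^{0,\xi}_t-\xi)|\le2\|\hb\|_\infty$ a.s., for all $t$ and $\mu$-almost every $\xi$. This contradicts the accessibility of the whole lift of $U$. Thus (A4) holds.

\medskip\noindent{\sc Step 3: Condition} (H1.3). We claim that it holds if
\begin{equation}\label{H13}
a_++1<\pi^2/(2l^2).
\end{equation}
Let $\eps=0$. The set $V$ contains $\{h\ne0\}$. On $\{\tau_V\ge t\}$ we thus have $y=0$ on $[0,t]$, and \eqref{y} forces $\theta_s\in I$. It follows that $w_s=w_0$ and $\theta_s=\theta_0+B^3_s$ for $s\le t$.

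Both $\eta$ and $\eta'$ vanish on $I$. On this event, a column $(v,v_3)\in\R^2\times\R$ of $J$ therefore agrees with the solution of
\[
dv=(n\cdot v)\big[(\lambda(\theta_0+B^3_s)+\tfrac12)\,n\,ds+d(B^1,B^2)\big],\qquad dv_3=0,\qquad n=n(w_0).
\]
Conditionally on $B^3$, the second moment of $n\cdot v_t$ is at most $e^{2(a_++1)t}$. Hence that of $v_t$ is at most $Ke^{2(a_++1)t}$. The probability that $\theta_0+B^3$ stays in $I$ up to time $t$ is at most $Ke^{-\pi^2t/(2l^2)}$. So
\[
\E(|J_t|;\tau_V\ge t)\le K\exp\big((a_++1-\pi^2/(2l^2))t\big),
\]
which proves the claim.

\medskip\noindent{\sc Step 4: A lower bound for $\mu_\eps(\phi)$.} Put
\[
k_\pm=\frac{\pi^2}{2l_\pm^2}+\frac{\pi^2}8,\qquad\gamma_0=\frac{k_-}{a_-}+\frac{k_+}{a_+},\qquad
T_\pm=\frac{\log(1/\eps)}{a_\pm},\qquad\delta=\min\Big(\frac1{4ea_-},\frac1{50}\Big).
\]
Fix $T'>0$ with $\delta\exp(a_+T'-1-\|\lambda\|_\infty)>\frac1{16}$, and let $T=T_-+1+T_++T'$. Let $O$ be the product of $\{-\delta<h<0\}$ with the open middle third of $I_-$. Start the process in $O$, with $0<\eps\le\frac12$.

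Consider the following event $\Omega_\eps$: $|\beta|\le1$ on $[0,T]$, and $\theta_0+B^3$ stays in $I_-$ during $[0,T_-]$, in $I$ during $[T_-,T_-+1]$, and in $I_+$ during $[T_-+1,T]$. A Brownian motion started in the middle third of an interval of length $l'$ stays in the interval up to time $t$, and ends in its middle third, with probability at least $K^{-1}e^{-\pi^2t/(2l'^2)}$. Since $\beta$ and $B^3$ are independent,
\[
\Prb(\Omega_\eps)\ge K^{-1}e^{-k_-T_--k_+T_+}=K^{-1}\eps^{\gamma_0}.
\]

Let $S$ be the first time at which $|y|=\frac1{16}$. Up to time $S$ we have $\theta=\theta_0+B^3$. We work on $\Omega_\eps$, with $t\le S\wedge T$. If $t\le T_-$, then \eqref{y} gives $y_t\ge-e\delta>-\frac1{16}$. If $t\ge T_-$, then
\[
\eps\int_0^t\mathcal E_s^{-1}ds\ge\frac{1-\eps}{ea_-}\ge2\delta,
\]
so $y_t\ge\delta\mathcal E_t>0$. If $S>T$, the choice of $T'$ would give $y_T>\frac1{16}$, which is absurd. Thus $S\le T$ and $y_S=\frac1{16}$ on $\Omega_\eps$.

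For starting points in $\{h=\frac1{16}\}$, the quantity $\E\int_0^1\phi(w_s)ds$ is positive by ellipticity. It is continuous in $(\eps,\xi)$, hence bounded below. By stationarity and the strong Markov property,
\[
(T+1)\,\mu_\eps(\phi)\ge K^{-1}\mu_\eps(O)\,\eps^{\gamma_0}.
\]
Now $\liminf_{\eps\to0}\mu_\eps(O)\ge\mu(O)>0$. For small $\eps$ we obtain
\begin{equation}\label{lower}
\mathbf e\cdot C_\eps=\frac{\mu_\eps(\phi)}\eps\ge\frac{\eps^{\gamma_0-1}}{K\log(1/\eps)} .
\end{equation}

\medskip\noindent{\sc Step 5: Choice of the parameters.} For (a), take $a_\pm$ so large that $\gamma_0<\gamma$, and use \eqref{lower}.

For (b), take $a_+=\pi^2/(2l^2)-2$, so that \eqref{H13} holds. The ratio $k_+/a_+$ tends to $1$ as $l\to0$ and $l_+/l\to1$. So we can fix the intervals, and then a large $a_-$, in such a way that $\gamma_0<1+\gamma$. By Proposition \ref{kappa}(b), the function $\mathbf e\cdot\hb=\int_0^\infty P_t\phi\,dt$ is $C^1$ and $\mathbf e\cdot C=\mu(\nabla(\mathbf e\cdot\hb)\,c)$. This function is nonnegative and vanishes on $\{h\le0\}$, so its gradient vanishes $\mu$-almost everywhere. Thus $\mathbf e\cdot C=0$, and (b) follows from \eqref{lower}.\qed

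\begin{thebibliography}{99}\small
\bibitem{AC} H. Amann and M. G. Crandall, On some existence theorems for semi-linear elliptic equations, \emph{Indiana Univ. Math. J.} 27 (1978), 779--790.
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{BC} Ph. Briand and F. Confortola, Quadratic BSDEs with random terminal time and elliptic PDEs in infinite dimension, \emph{Electron. J. Probab.} 13 (2008), 1529--1561.
\bibitem{BH} Ph. Briand and Y. Hu, Stability of BSDEs with random terminal time and homogenization of semilinear elliptic PDEs, \emph{J. Funct. Anal.} 155 (1998), 455--494.
\bibitem{CW} Z.-Q. Chen and J. Wu, Quantitative homogenization of PDEs with Neumann boundary conditions: a probabilistic approach, arXiv:2606.24304.
\bibitem{CJPS} E. \c{C}inlar, J. Jacod, P. Protter and M. J. Sharpe, Semimartingales and Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 161--219.
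\bibitem{De} F. Delarue, Auxiliary SDEs for homogenization of quasilinear PDEs with periodic coefficients, \emph{Ann. Probab.} 32 (2004), 2305--2361.
\bibitem{Fr} M. I. Freidlin, The Dirichlet problem for an equation with periodic coefficients depending on a small parameter, \emph{Theory Probab. Appl.} 9 (1964).
\bibitem{GP} G. Gaudron and \'E. Pardoux, EDSR, convergence en loi et homog\'en\'eisation d'EDP paraboliques semi-lin\'eaires, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 1--42.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GTY} X. Guo, H. V. Tran and Y. Yu, Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form, arXiv:2001.01712.
\bibitem{HP} M. Hairer and \'E. Pardoux, Homogenization of periodic linear degenerate PDEs, \emph{J. Funct. Anal.} 255 (2008), 2462--2487.
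\bibitem{JZ} W. Jing and Y. Zhang, On the periodic homogenization of elliptic equations in non-divergence form with large drifts, arXiv:2302.01157.
\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging for It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.
\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.
\bibitem{Pa} \'E. Pardoux, Homogenization of linear and semilinear second order parabolic PDEs with periodic coefficients: a probabilistic approach, \emph{J. Funct. Anal.} 167 (1999), 498--520.
\bibitem{PS} \'E. Pardoux and A. B. Sow, Homogenization of a periodic semilinear elliptic degenerate PDE, arXiv:1305.1211.
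\bibitem{SV} N. Sandri\'c and I. Valenti\'c, A CLT for degenerate diffusions with periodic coefficients, and application to homogenization of linear PDEs, arXiv:2102.04935.
\bibitem{SRP} A. B. Sow, R. Rhodes and \'E. Pardoux, Homogenization of periodic semilinear parabolic degenerate PDEs, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 979--998.
\bibitem{StV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\end{thebibliography}
\end{document}
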